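\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\sc An effective Jacobian dual criterion and\\[3pt] the optimal degree of an inverse map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Consider a rational map given by forms of degree $d$ on a reduced projective variety of pure dimension $r$ and degree $\delta$, in any characteristic. Set
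$$q_0=\delta d^r-r-2+\lceil (r+2)/d\rceil .$$
We show that the Jacobian dual criterion of birationality needs only the linear syzygies of the $q_0$th power of the base ideal, and that the inverse map, if it exists, is given by forms of degree $q_0$. The bound on the inverse is attained for every $r,\delta,d$. We also find the optimal bound for irreducible varieties, which is $q_0$ or $q_0-1$. On $\pp^r$, the power needed in the criterion cannot be lowered by more than a constant depending only on $r$.
\end{abstract}

\section*{Introduction}

Let $X\subset\pp^n$ be a reduced projective variety over an algebraically closed field, and let $\FF:X\dashrightarrow\pp^m$ be given by forms $\ff=\{f_0,\ldots,f_m\}$ of degree $d$. Syzygies were used to detect birationality by Hulek, Katz and Schreyer (\cite{HKS}), and then in \cite{RS} and \cite{S}. This led to the criterion of D\'oria, Hassanzadeh and Simis (\cite[Theorem 2.18]{DHS}): $\FF$ is birational onto its image if and only if its Jacobian dual matrix has the largest possible rank, and the inverse is then read off the null space of that matrix. The criterion has since been extended to multigraded maps (\cite{BCD}) and related to the degree of the map (\cite{CHS}).

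The Jacobian dual matrix collects the linear syzygies of all powers of the ideal $(\ff)$, and the criterion does not say how many powers are needed. This matters in practice: the procedure of \cite{BHSS} that goes through the powers one at a time never stops on a map which is not birational. Nor does the criterion bound the degree of the inverse. For Cremona maps of $\pp^r$ there is Gabber's sharp bound $d^{r-1}$ (\cite{BCW}). For arbitrary irreducible varieties, Hassanzadeh and Simis used Gr\"obner bases to bound both quantities (\cite[Proposition 1.2]{HS}; see \cite{HM} for an application). Their bound is doubly exponential in $\dim X$. As noted in \cite{HS}, elimination theory should do better. Indeed, it provides estimates of B\'ezout type for the solutions of systems with parameters (\cite{Sch}), and inversion formulas in the presence of a suitable determinantal representation (\cite{BD}). To our knowledge, the optimal general bound had not been determined.

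The purpose of this paper is to determine it. For $X$ of pure dimension $r$ and degree $\delta$, put
$$q_0=\delta d^r-r-2+\left\lceil \frac{r+2}{d}\right\rceil .$$
We prove that the linear syzygies of the single power $(\ff)^{q_0}$ decide birationality, and that the inverse has a representative of degree $q_0$. Nothing is assumed about the characteristic, the singularities or the base locus, and the result extends to components of different dimensions. For all $r,\delta,d$ there is a map whose inverse has no representative of smaller degree. For example, if $d\geq r+2$, a birational parametrization by forms of degree $d$ on $\pp^r$ can be inverted in degree $d^r-r-1$, and a general parametrization of a hypersurface cannot be inverted in lower degree.

The inverse will be written in terms of adjoint forms, as in the classical parametrization of a rational plane curve of degree $d$ by adjoints of degree $d-2$. The difficulty comes from base points, which create poles that have to be cleared. We control these by projecting the Veronese embedding of $X$ from one point at a time, as in the usual proof that the degree of a nondegenerate variety exceeds its codimension. If many projections are needed, the resulting drop in degree compensates for the poles. If few are needed, then many linear forms vanish on the base locus, and they yield a differential form with few poles.

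\medskip

There are two sections.

The first one proves the criterion. After two lemmas on adjoints and some background, we bound the degree of the inverse for an integral source in Proposition~\ref{integral}. The main result is Theorem~\ref{main}.

The second one is about optimality. Theorem~\ref{sharp} shows that $q_0$ is attained, and Theorem~\ref{irreducible} gives the exact bound among irreducible varieties. For the power of $(\ff)$ at which the Jacobian dual rank becomes maximal we obtain slightly less: by Theorem~\ref{threshold}, on $\pp^r$ the value $q_0$ is optimal up to an additive constant independent of $d$. We do not determine that constant when $r\geq 2$.

\section{An effective criterion of birationality}

Throughout, $k$ is an algebraically closed field of any characteristic. We set
$$\gamma(r,d):=r+2-\left\lceil\frac{r+2}{d}\right\rceil=\left\lfloor\frac{(r+2)(d-1)}{d}\right\rfloor,$$
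a nondecreasing function of $r$.

\subsection{Prolegomenon: adjoints and logarithmic forms}\label{proleg}

Let $Y\subset\pp^{r+1}$ be an integral hypersurface of degree $D$, with $r\geq1$, and let $\nu:\bar Y\to Y$ be its normalization. Divisors will be Weil divisors on $\bar Y$. Let $K$ be a canonical divisor and $L$ the pullback of a hyperplane section. For a divisor $G$, put $\deg G=G\cdot L^{r-1}$, and write $G\succeq 0$ if $G$ is linearly equivalent to an effective divisor.

Let $X\subset\pp^n$ be an integral variety with homogeneous coordinate ring $R=k[x_0,\ldots,x_n]$. Suppose given a birational map $\mathfrak G:Y\dashrightarrow X$, and use it to identify the function fields. If $0\neq h\in R_e$ and $v$ is the valuation of a prime divisor of $\bar Y$, set
$$v(h):=\max\{v(h/x_i^e)\mid x_i\neq0\}.$$
These numbers are the coefficients of an effective divisor $\dv(h)$. One has $\dv(hh')=\dv(h)+\dv(h')$. If $h$ and $h'$ have the same degree, then $\dv(h)-\dv(h')$ is the divisor of $h/h'$. Let $H$ denote the class of $\dv(\ell)$ for $0\neq\ell\in R_1$.

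The first lemma is a form of the classical method of adjoints.

\begin{Lemma}\label{adjoint}
Let $a$ be an integer and $G$ an effective divisor such that
$$K+aL+G-H\succeq0.$$
Then $\mathfrak G$ is given by forms of degree $D-r-2+a+\deg G$.
\end{Lemma}

\begin{proof}
If $P$ is a prime divisor, then $\nu(P)$ has degree at most $\deg P$, so it is cut out as a set by forms of degree $\deg P$. One of these does not vanish on $Y$. Thus $(\deg G)L-G\succeq0$. Replacing $a$ by $a+\deg G$, we may assume that $G=0$.

Let $s$ be a nonzero section of $\OO_{\bar Y}(K+aL-H)$. Then $sx_0,\ldots,sx_n$ are sections of $\OO_{\bar Y}(K+aL)$. Duality for the finite birational map $\nu$ gives an inclusion of torsionfree sheaves of rank one
$$\nu_*\OO_{\bar Y}(K)=\mathcal{H}om(\nu_*\OO_{\bar Y},\omega_Y)\subset\omega_Y=\OO_Y(D-r-2).$$
It turns the $sx_i$ into sections of $\OO_Y(D-r-2+a)$ with the same ratios as the $x_i$. As $Y$ is a hypersurface of positive dimension, these sections are forms.
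\end{proof}

Fix a nonzero linear form $x\in R_1$ and consider the $k$-linear map
$$\partial:R_1\longrightarrow k(X)\oplus\Omega_{k(X)/k},\qquad \partial\ell=(\ell/x,\ \mathrm{d}(\ell/x)).$$
The target has dimension $r+1$ over $k(X)$, and it is spanned by the image because the $x_i/x$ generate $k(X)$. Call a set of linear forms {\sc differentially independent} if their images are linearly independent over $k(X)$.

\begin{Lemma}\label{log}
With this notation:
\begin{enumerate}
\item[{\rm (i)}] If $U\subset R_1$ has codimension at most $j$, then $\partial U$ spans a space of dimension at least $r+1-j$ over $k(X)$.
\item[{\rm (ii)}] If $\ell_0,\ldots,\ell_r$ are differentially independent and $B=\sum_i\dv(\ell_i)$, then
$$K+(r+1)H-(B-B_{\red})\succeq0.$$
\item[{\rm (iii)}] $K+(r+1)L\succeq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (i) is linear algebra. In (ii), put $\varphi_i=\ell_i/\ell_0$. The hypothesis says that
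$$\eta=\frac{\mathrm{d}\varphi_1}{\varphi_1}\wedge\cdots\wedge\frac{\mathrm{d}\varphi_r}{\varphi_r}$$
is nonzero. At a prime divisor with valuation $v$ and uniformizer $\pi$, the form $\mathrm{d}\varphi_i/\varphi_i$ is the sum of $v(\varphi_i)\,\mathrm{d}\pi/\pi$ and a regular form. Hence $\eta$ has at most simple poles, all in the support of $B$. So $K+B_{\red}\succeq0$, which is the assertion since $B\sim(r+1)H$. Item (iii) follows from (ii) applied to the identity map of $Y$.
\end{proof}

\subsection{Preliminaries on the Jacobian dual matrix}

Now let $X\subset\pp^n$ be reduced, with homogeneous coordinate ring $R$. Let $\ff=\{f_0,\ldots,f_m\}\subset R_d$, with $d\geq1$. Write $S=k[y_0,\ldots,y_m]\simeq k[\ff]$, with its standard grading, and $Y=\mathrm{Proj}(S)\subset\pp^m$. As in \cite{DHS}, we say that $\ff$ represents a {\sc rational map} $\FF$ with image $Y$ if $(\ff)$ contains a regular element and $R$ is torsionfree over $k[\ff]$. Thus each component of $X$ dominates a component of $Y$.

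The map is birational onto $Y$ exactly when the components of $X$ map birationally onto pairwise distinct components of $Y$ (\cite[Proposition 2.11]{DHS}). A {\sc representative of the inverse} of degree $q$ is a vector $(g_0,\ldots,g_n)\in S_q^{n+1}$ which vanishes identically on no component of $Y$ and satisfies
\begin{equation}\label{inverse}
g_i(\ff)\,x_j=g_j(\ff)\,x_i\quad\mbox{for all } i,j.
\end{equation}
We denote the least such $q$ by $\iota(\FF)$. Multiplying by a regular linear form, one gets representatives of every larger degree.

\begin{Definition}
The {\sc Jacobian dual matrix in degree} $q$ is a matrix $\psi_q$ over $S$ whose rows span the $k$-vector space
$$\Big\{(a_0,\ldots,a_n)\in S_q^{n+1}\ \Big|\ \sum_i a_i(\ff)\,x_i=0\Big\}.$$
We say that it has rank $n$ if it has rank $n$ modulo every minimal prime of $S$.
\end{Definition}

This space is the kernel of one $k$-linear map $S_q^{n+1}\to R_{qd+1}$. It records the linear syzygies of $(\ff)^q$, that is, the equations of bidegree $(1,q)$ of the Rees algebra, together with the linear equations of $X$. The rows of the Jacobian dual matrix $\psi$ of \cite{DHS} generate the sum of these spaces over all $q$ as an $S$-module. The criterion proved there says that $\FF$ is birational onto $Y$ if and only if $\psi$ has rank $n$.

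\subsection{Inner projections and the degree of the inverse}\label{inner}

In this part $X$ is integral, of dimension $r\geq1$ and degree $\delta$, and $\FF$ is birational onto $Y$.

If $m>r+1$, a general linear projection maps $Y$ birationally onto a hypersurface of the same degree in $\pp^{r+1}$. A representative of the inverse of the composite gives one for $\FF$ of the same degree. If $m=r$, we add a zero coordinate. So, in bounding $\iota(\FF)$ from above, we may and do assume that $Y$ is a hypersurface of degree $D$. We use the notation of Subsection~\ref{proleg} with $\mathfrak G=\FF^{-1}$.

For a nonzero subspace $W\subset R_d$, let $E_W$ be the coefficientwise minimum of the divisors $\dv(w)$, $0\neq w\in W$. Let $V$ be the span of $\ff$ and put $E=E_V$. Since $\ff$ defines the morphism $\nu$ on $\bar Y$, we have
\begin{equation}\label{dH}
dH\sim L+E.
\end{equation}

\begin{Lemma}\label{chain}
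There are an integer $t\geq0$, divisors $0=E_0\leq E_1\leq\cdots\leq E_t=E$ and subspaces $R_1=U_0\supset U_1\supset\cdots\supset U_t$ such that, for $0\leq j\leq t$:
\begin{enumerate}
\item[{\rm (i)}] $D+\deg(E-E_j)\leq\delta d^r-j$;
\item[{\rm (ii)}] $U_j$ has codimension at most $j$, and $\dv(\ell)\geq E_j$ for every nonzero $\ell\in U_j$.
\end{enumerate}
Moreover, if $t=0$ then the forms $\ff$ have no common zero on $X$.
\end{Lemma}

\begin{proof}
We construct subspaces $R_d=W_0\supset W_1\supset\cdots\supset W_t\supset V$. Let $X_j$ be the image of $X$ under the map defined by $W_j$. It is birational to $X$ because $W_j\supset V$, and $\deg X_0=\delta d^r$.

Regard the elements of $V$ as linear forms on $X_j$. If they have no common zero on $X_j$, stop and set $t=j$. Otherwise pick a common zero $p$, and let $W_{j+1}$ be the hyperplane of $W_j$ consisting of the forms vanishing at $p$. Then $X_{j+1}$ is a birational projection of $X_j$ from one of its points, so its degree is smaller. Hence the process stops, and $\deg X_j\leq\delta d^r-j$.

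Put $E_j=E_{W_j}$. Every valuation has a center on $X_t$, and some element of $V$ does not vanish there. Thus $E_t=E$.

(i) Take a normal projective variety with birational morphisms to $\bar Y$ and to $X_j$. Let $M$ be the pullback to it of the hyperplane class of $X_j$, and keep the name $L$ for the pullback of $L$. Both classes are nef. The difference $M-L$ is an effective Cartier class, since $V$ generates a subsheaf of $\OO(M)$ isomorphic to $\OO(L)$. Therefore
$$M\cdot L^{r-1}\leq M^2\cdot L^{r-2}\leq\cdots\leq M^r=\deg X_j.$$
The direct image of $M$ on $\bar Y$ is $dH-E_j\sim L+E-E_j$. By the projection formula, $M\cdot L^{r-1}=D+\deg(E-E_j)$.

(ii) Choose $z\in R_1$ general, so that $\dv(z)$ has no component in common with $E$, and set
$$U_j=\{\ell\in R_1\mid \ell z^{d-1}\in W_j\}.$$
This has codimension at most $j$. For nonzero $\ell\in U_j$ one has $\dv(\ell)+(d-1)\dv(z)\geq E_j$. As $E_j\leq E$, it follows that $\dv(\ell)\geq E_j$.
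\end{proof}

\begin{Proposition}\label{integral}
One has $\iota(\FF)\leq\delta d^r-\gamma(r,d)$.
\end{Proposition}

\begin{proof}
Write $c=\lceil(r+2)/d\rceil$ and $\gamma=\gamma(r,d)=r+2-c$.

If $d=1$, then $\gamma=0$ and $K+(r+2)L+E-H\sim K+(r+1)L\succeq0$. Lemmas~\ref{adjoint} and~\ref{chain}~(i) give $\iota(\FF)\leq D+\deg E\leq\delta$. Assume from now on that $d\geq2$.

\medskip

\noindent{\sc Claim 1.} If $j\leq t$ and $j<\dim_kR_1$, then $\iota(\FF)\leq\delta d^r-j$.

\smallskip

Indeed, $U_j\neq0$, so $H-E_j\succeq0$. By (\ref{dH}) and Lemma~\ref{log}~(iii),
$$K+(r+2)L+(E-E_j)-H\sim\big(K+(r+1)L\big)+\big((d-1)H-E_j\big)\succeq0.$$
Hence $\iota(\FF)\leq D+\deg(E-E_j)\leq\delta d^r-j$.

\medskip

\noindent{\sc Claim 2.} If $c=1$ or $t\leq r+1-c$, then $\iota(\FF)\leq\delta d^r-\gamma$.

\smallskip

We first show that
\begin{equation}\label{fewpoles}
K+(r+1)H-(c-1)E\succeq0.
\end{equation}
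For $c=1$ this follows from Lemma~\ref{log}~(ii). If $t\leq r+1-c$, then by Lemma~\ref{log}~(i) we can choose differentially independent forms $\ell_0,\ldots,\ell_r$ with $c$ of them in $U_t$. Their divisors add up to some $B\geq cE$. Then $B-B_{\red}\geq(c-1)E$, and Lemma~\ref{log}~(ii) again gives (\ref{fewpoles}).

Since $cd-1\geq r+1$, we deduce that
$$K+cL+E-H\sim K+(cd-1)H-(c-1)E\succeq0.$$
Hence $\iota(\FF)\leq D-r-2+c+\deg E\leq\delta d^r-\gamma$.

\medskip

In the remaining case, $c\geq2$ and $t\geq r+2-c=\gamma$. Then $\gamma\leq r<\dim_kR_1$, and Claim 1 applies with $j=\gamma$.
\end{proof}

\begin{Remark}
The same lemmas give a bound suited to images of small degree. By (\ref{dH}) and Lemma~\ref{chain}~(i), $\deg H\leq\delta d^{r-1}$. Lemma~\ref{adjoint} with $a=r+1$ and $G\sim H$ then yields
$$\iota(\FF)\leq\delta d^{r-1}+\deg Y-1.$$
For a Cremona map this is Gabber's bound.
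\end{Remark}

\subsection{Statement and proof of the effective criterion}

\begin{Theorem}\label{main}
Let $X\subset\pp^n$ be a reduced projective variety, with irreducible components $X_i$ of dimension $r_i$ and degree $\delta_i$, and let $r=\min_i r_i$. Let $\FF:X\dashrightarrow\pp^m$ be a rational map represented by forms of degree $d$. Set
$$q_0=\sum_i\delta_id^{r_i}-r-2+\left\lceil\frac{r+2}{d}\right\rceil$$
and fix any $q\geq q_0$. The following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\FF$ is birational onto its image.
\item[{\rm (b)}] $\psi_q$ has rank $n$.
\item[{\rm (c)}] There is a vector in $S_q^{n+1}$ which satisfies {\rm (\ref{inverse})} and vanishes identically on no component of $Y$.
\end{itemize}
{\sc Supplement.} When these conditions hold, $\iota(\FF)\leq q_0$, and a general vector of degree $q$ in the null space of $\psi_q$ represents the inverse map.
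\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (c) The images $Y_i$ of the $X_i$ are the distinct components of $Y$, and $\deg Y_i\leq\delta_id^{r_i}$ by B\'ezout's theorem. By Proposition~\ref{integral}, the inverse of $X_i\dashrightarrow Y_i$ is given by a vector $\mathbf g_i$ of forms of degree $\delta_id^{r_i}-\gamma(r_i,d)$, which we lift to $S$. (If $r_i=0$, the inverse is constant and this degree is $0$ or $1$, so the same holds.)

For $j\neq i$ there is a form of degree $\deg Y_j$ vanishing on $Y_j$ but not on $Y_i$. Let $h_i$ be the product of these forms over all $j\neq i$. Then $h_i\mathbf g_i$ has degree at most
$$\sum_j\delta_jd^{r_j}-\gamma(r_i,d)\leq q_0.$$
Multiply $h_i$ by a power of a regular linear form to make this degree equal to $q$. The vector $\sum_ih_i\mathbf g_i$ restricts on each $Y_i$ to a nonzero multiple of $\mathbf g_i$. So it satisfies (\ref{inverse}) on each $X_i$, and hence in the reduced ring $R$.

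\smallskip

(c) $\Rightarrow$ (b) Let $e_0,\ldots,e_n$ be the standard basis of $S^{n+1}$. By (\ref{inverse}), the vectors $g_ie_j-g_je_i$ lie in the row space of $\psi_q$. They have rank $n$ on every component of $Y$. The rank cannot be larger, because $\psi_q(\ff)$ annihilates $(x_0,\ldots,x_n)^t$.

\smallskip

(b) $\Rightarrow$ (a) This implication is contained in \cite{DHS}; here is a short argument. Let $Y'$ be a component of $Y$. The null space of $\psi_q$ on $Y'$ is a point of $\pp^n$ rational over $k(Y')$. If $X_i$ dominates $Y'$, then over $k(X_i)$ this point equals $(x_0:\cdots:x_n)$. Thus $k(X_i)=k(Y')$. Moreover, $X_i$ is the image of the map $Y'\dashrightarrow\pp^n$ defined by this point, so it is the only component dominating $Y'$.

\smallskip

As for the supplement, the null space has rank one on each component. Hence every null vector satisfies (\ref{inverse}). Among the null vectors of degree $q$, those vanishing identically on no component form an open set, which is nonempty by (c).
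\end{proof}

\begin{Remark}
(1) Conditions (a) and (b) are unaffected by field extension. Their equivalence therefore holds for geometrically reduced varieties over any field.

(2) It is not enough to test the rank on the restriction of $\FF$ to each component separately. For $X=V(x_0x_1)\subset\pp^2$, the map $(x_0+x_1:x_2)$ is an isomorphism on each of the two lines, but it is not birational.
\end{Remark}

\section{Optimality of the bounds}

In this section $X$ has pure dimension $r\geq1$ and degree $\delta$, so that $q_0=\delta d^r-\gamma(r,d)$.

\subsection{General maps onto a hypersurface}

For a general map, Lemma~\ref{adjoint} has a converse.

\begin{Proposition}\label{general}
Let $X$ be normal, possibly disconnected, and let $\FF$ be given by $r+2$ general forms of degree $d\geq2$. Then $\FF$ is a finite morphism, birational onto a hypersurface $Y$ of degree $\delta d^r$. If the inverse has a representative of degree $\delta d^r-r-2+a$, then
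$$H^0(X,\omega_X(ad-1))\neq0.$$
\end{Proposition}

\begin{proof}
The forms have no common zero, so $\FF$ is finite.

Let $j\in\{2,3\}$. The subschemes $Z$ of length $j$ of the smooth locus of $X$ form a family of dimension $jr$. For each of them $R_d\to H^0(\OO_Z(d))$ is onto, because $d\geq2$. If $Z$ lies in a fiber of $\FF$, then the restrictions of the $r+2$ forms to $Z$ span a space of dimension at most one. This is a condition of codimension $(r+1)(j-1)$ on $\ff$. So, for general $\ff$, such subschemes form a family of dimension at most $r+1-j$.

The case $j=2$ shows that $\FF$ is birational, whence $\deg Y=\delta d^r$. Since $X$ is smooth in codimension one, the case $j=3$ gives an open set $Y^\circ\subset Y$, with complement of codimension at least two, over which all fibers have length at most two. Linear forms restrict onto $H^0(\OO_Z(1))$ for any $Z$ of length at most two. By Nakayama's lemma, $x_0,\ldots,x_n$ generate the $\OO_Y$-module $\FF_*\OO_X(1)$ on $Y^\circ$.

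Let $(g_0,\ldots,g_n)$ represent the inverse in degree $q=\delta d^r-r-2+a$. By (\ref{inverse}), and because $Y$ is reduced, every $\OO_Y$-linear relation among the $x_i$ holds among the $g_i$. Hence $x_i\mapsto g_i$ defines on $Y^\circ$ a nonzero homomorphism
$$\FF_*\OO_X(1)\longrightarrow\OO_Y(q)=\omega_Y(a).$$
By duality for finite morphisms (\cite[Exercises III.6.10 and III.7.2]{Ha}), this is a nonzero section of $\omega_X(ad-1)$ on $\FF^{-1}(Y^\circ)$. It extends to $X$, since $\omega_X$ is reflexive and $X$ is normal.
\end{proof}

\begin{Theorem}\label{sharp}
For all $r,\delta,d\geq1$, there are a reduced variety of pure dimension $r$ and degree $\delta$ and a birational map $\FF$ on it, given by forms of degree $d$, with $\iota(\FF)=q_0$.
\end{Theorem}

\begin{proof}
Let $d=1$, so that $q_0=\delta$. Take nonzero coprime forms $A,B\in k[x_0,\ldots,x_r]$ of degrees $\delta-1$ and $\delta$, and project the irreducible hypersurface $V(Ax_{r+1}+B)$ onto $\pp^r$. The inverse is $(Ay_0:\cdots:Ay_r:-B)$. Its coordinates have degree $\delta$ and no common factor.

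Let $d\geq2$. Apply Proposition~\ref{general} to a union $X$ of $\delta$ pairwise disjoint linear spaces of dimension $r$. Here $\omega_X=\OO_X(-r-1)$, so the conclusion reads $ad\geq r+2$. Thus $\iota(\FF)\geq q_0$, and equality holds by Theorem~\ref{main}.
\end{proof}

\subsection{The case of an irreducible source}

Irreducibility sometimes lowers the bound by one, because of the following nonvanishing. In characteristic zero it is a standard fact of adjunction theory.

\begin{Lemma}\label{nonvanishing}
Let $X$ be integral of degree $\delta\geq2$. On its normalization $\bar X$, with hyperplane class $H$, one has $K_{\bar X}+rH\succeq0$.
\end{Lemma}

\begin{proof}
In characteristic zero, let $Z_r$ be a resolution of $\bar X$. Cutting by general hyperplanes gives smooth irreducible varieties $Z_r\supset\cdots\supset Z_1$, with $\dim Z_i=i$, on which $H$ is nef and big. For $i\geq2$, the Kawamata--Viehweg theorem (\cite[Theorem 4.3.1]{La}) gives $H^1(K_{Z_i}+(i-1)H)=0$. So the restriction
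$$H^0(K_{Z_i}+iH)\longrightarrow H^0(K_{Z_{i-1}}+(i-1)H)$$
is onto. By Riemann--Roch, $H^0(K_{Z_1}+H)\neq0$, because $\delta\geq2$. Hence $K_{Z_r}+rH$ has a nonzero section, and we push its divisor forward to $\bar X$.

In positive characteristic, let $A=\bigoplus_{j\geq0}H^0(\bar X,jH)$, a graded domain finite over $R$. By a theorem of Hochster and Huneke (\cite[Theorem 5.15]{HH}), there is an $\mathbb N$-graded integral extension domain $A'$ of $A$ on which every homogeneous system of parameters of $A$ is a regular sequence. Note that $A'_0=k$.

Choose a system of parameters $\ell_0,\ldots,\ell_r\in R_1$. As $X$ is not linear, there is $w\in R_1$ outside their span. Consider the \v Cech class
$$\left[\frac{w}{\ell_0\cdots\ell_r}\right]\in H^{r+1}_{A_+}(A)_{-r}=H^r(\bar X,-rH).$$
If it were zero, then $w(\ell_0\cdots\ell_r)^s\in(\ell_0^{s+1},\ldots,\ell_r^{s+1})$ for some $s$. Since the $\ell_i$ form a regular sequence on $A'$, this would give $w\in(\ell_0,\ldots,\ell_r)A'$. Taking components of degree one contradicts the choice of $w$. So $H^r(\bar X,-rH)\neq0$, and its dual is $H^0(\bar X,K_{\bar X}+rH)$.
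\end{proof}

\begin{Theorem}\label{irreducible}
Fix $r,\delta,d\geq1$. Among all birational maps given by forms of degree $d$ on irreducible varieties of dimension $r$ and degree $\delta$, the largest value of $\iota(\FF)$ is
$$\begin{cases}
q_0-1&\mbox{if $\delta\geq2$, $d\geq2$ and $d$ divides $r+1$,}\\
q_0&\mbox{otherwise.}
\end{cases}$$
\end{Theorem}

\begin{proof}
We start with the lower bound. If $d=1$ or $\delta=1$, the examples in Theorem~\ref{sharp} are irreducible. If $d,\delta\geq2$, let $X$ be the $r$-dimensional cone over the rational normal curve of degree $\delta$. Its coordinate ring is a polynomial ring in $r-1$ variables over that of the curve. It is normal and Cohen--Macaulay, and its canonical module starts in degree $1+(r-1)=r$. By Proposition~\ref{general}, a general map has
$$\iota(\FF)\geq\delta d^r-r-2+\lceil(r+1)/d\rceil,$$
which is the stated value.

By Proposition~\ref{integral}, it remains to prove that $\iota(\FF)\leq q_0-1$ when $\delta,d\geq2$ and $r+1=bd$ for an integer $b$. We use the notation of Subsection~\ref{inner}. Here $c=b+1$ and $\gamma=r+1-b$.

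\smallskip

{\sc Case 1:} $t\geq\gamma+1$. As $X$ is not linear, $\gamma+1\leq r+1<\dim_kR_1$. So Claim 1 in the proof of Proposition~\ref{integral} applies with $j=\gamma+1$.

\smallskip

{\sc Case 2:} $t=0$. Then $\FF$ is a finite morphism, $\bar Y=\bar X$ and $E=0$. By Lemma~\ref{nonvanishing}, $K+bL-H\sim K+rH\succeq0$. Lemma~\ref{adjoint} gives $\iota(\FF)\leq D-r-2+b\leq q_0-1$.

\smallskip

{\sc Case 3:} $1\leq t\leq r+1-b$. Then $U_t\neq0$, so $H-E\succeq0$. We claim that
\begin{equation}\label{extra}
K+(r+d)H-bE-E_1\succeq0.
\end{equation}

If $r=1$, then $d=2$, $b=1$ and $\bar Y=\bar X$. The divisor in question is $(K+H)+(H-E)+(H-E_1)$, and Lemma~\ref{nonvanishing} applies.

If $r\geq2$, then $b+1\leq r$. By Lemma~\ref{log}~(i), the spans of $\partial U_t$ and $\partial U_1$ have dimensions at least $b$ and $b+1$. So there are differentially independent forms $\ell_0,\ldots,\ell_r$ with $b$ of them in $U_t$ and a further one in $U_1$. Their divisors add up to some $B\geq bE+E_1$, and $B-B_{\red}\geq(b-1)E+E_1$. Therefore
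$$K+(r+1)H-(b-1)E-E_1\succeq0.$$
Adding $(d-1)H-E\succeq0$ proves (\ref{extra}).

By (\ref{dH}), the divisor in (\ref{extra}) is linearly equivalent to $K+cL+(E-E_1)-H$. Lemmas~\ref{adjoint} and~\ref{chain}~(i) now give
$$\iota(\FF)\leq D+\deg(E-E_1)-\gamma\leq q_0-1,$$
as required.
\end{proof}

\subsection{The degree at which the rank is attained}

For a birational map, let $\tau(\FF)$ be the least $q$ for which $\psi_q$ has rank $n$. The proof of Theorem~\ref{main} shows that $\tau(\FF)\leq\iota(\FF)\leq q_0$. The first inequality can be strict, since the inverse can also be obtained from minors of $\psi_q$. Thus a lower bound for $\tau$ needs a separate argument.

\begin{Theorem}\label{threshold}
Let $d\geq\max\{r,2\}$, and let $\FF:\pp^r\to\pp^{r+1}$ be given by general forms of degree $d$. Then $\FF$ is birational onto its image, and $\psi_q=0$ for all $q<d^r-r(r+1)(r+1)!$. In particular,
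$$d^r-r(r+1)(r+1)!\ \leq\ \tau(\FF)\ \leq\ d^r-\gamma(r,d).$$
\end{Theorem}

\begin{proof}
Birationality is part of Proposition~\ref{general}. Put $\kappa=(r+1)(r+1)!$ and fix $q<d^r-r\kappa$. We show that there is no nontrivial relation
\begin{equation}\label{relation}
a_0(\ff)x_0+\cdots+a_r(\ff)x_r=0
\end{equation}
in which the $a_i$ are forms of degree $q$ on $\pp^{r+1}$. This is an open condition on $\ff$, so it suffices to find one example over $k((\eps))$. The idea is that the $a_i$ must vanish at the $(r+1)$-fold points of the image. We locate many such points by the standard toric degeneration of the Veronese variety to a union of linear spaces.

\medskip

{\sc Step 1:} {\em Multiple points.} The linearly dependent $(r+1)$-tuples of distinct points of $\pp^r$ form a family of dimension less than $r(r+1)$. Since $d\geq r$, each tuple imposes independent conditions on forms of degree $d$. So the condition that the matrix of values of $\ff$ at the tuple have rank at most one has codimension $r(r+1)$.

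Consequently there is a nonzero polynomial $\Theta$ over $k$ in the coefficients of $\ff$ with the following property, over any extension field. If $\Theta(\ff)\neq0$, then any $r+1$ distinct points with a common image $y$ are linearly independent. Evaluating (\ref{relation}) at these points then gives $a_i(y)=0$ for all $i$.

\medskip

{\sc Step 2:} {\em A triangulation.} In suitable coordinates $\xi$ on the torus of $\pp^r$, the dehomogenized monomials of degree $d$ are the $\xi^\alpha$, with $\alpha$ a lattice point of the simplex
$$d\geq z_1\geq\cdots\geq z_r\geq0.$$
Let $\lambda$ run through the linear functions $z_i$ and $z_i-z_j$, $i<j$. The hyperplanes on which some $\lambda$ takes an integer value cut this simplex into $d^r$ unimodular simplices, which we call cells (see \cite[Chapter III]{KKMS}). A lattice point lies in at most $(r+1)!$ cells. So each cell meets at most $\kappa$ cells, itself included.

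Put $w=\sum_\lambda\lambda^2$. A cell $\sigma$ is defined by inequalities $m_\lambda\leq\lambda\leq m_\lambda+1$, with $m_\lambda\in\ZZ$. On lattice points, the function
$$w_\sigma=\sum_\lambda(\lambda-m_\lambda)(\lambda-m_\lambda-1)$$
is nonnegative and vanishes exactly at the vertices of $\sigma$. Moreover,
$$w(z)=w_\sigma(z)+\langle\mu_\sigma,z\rangle+e_\sigma,\qquad \mu_\sigma\in\ZZ^r,\ e_\sigma\in\ZZ.$$
The $\mu_\sigma$ are pairwise distinct, since two functions $w_\sigma$ that differ by a constant attain their minimum at the same lattice points.

\medskip

{\sc Step 3:} {\em The degeneration.} Choose general vectors $\bar c_\alpha\in k^{r+2}$ and liftings $c_\alpha\in k[[\eps]]^{r+2}$, and set
$$\ff(\xi)=\sum_\alpha\eps^{w(\alpha)}\xi^\alpha c_\alpha.$$
Each coordinate of each $c_\alpha$ ranges over an infinite set, so we can arrange that $\Theta(\ff)\neq0$. For every cell,
$$\ff(\eps^{-\mu_\sigma}\xi)=\eps^{e_\sigma}\ff_\sigma(\xi),\qquad\mbox{where}\quad \ff_\sigma(\xi)=\sum_\alpha\eps^{w_\sigma(\alpha)}\xi^\alpha c_\alpha.$$
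Modulo $\eps$, the map $\ff_\sigma$ is $\sum_{\alpha\in\sigma}\xi^\alpha\bar c_\alpha$. As $\sigma$ is unimodular, this is an isomorphism of the torus onto an open subset $\Pi_\sigma^\circ$ of the hyperplane $\Pi_\sigma\subset\pp_k^{r+1}$ spanned by the $\bar c_\alpha$, $\alpha\in\sigma$.

Let $\sigma_0,\ldots,\sigma_r$ be pairwise disjoint cells. Their hyperplanes depend on disjoint sets of general vectors. So they meet transversally at one point $\bar y$, which lies in every $\Pi_{\sigma_i}^\circ$. By Hensel's lemma, there are points $\xi_0,\ldots,\xi_r$ of the torus over $k[[\eps]]$ such that all $\ff_{\sigma_i}(\xi_i)$ define the same point $y\in\pp^{r+1}$, and $y$ reduces to $\bar y$. The points $\eps^{-\mu_{\sigma_i}}\xi_i$ are distinct, and $\ff$ maps all of them to $y$.

Suppose that (\ref{relation}) holds with some $a_i\neq0$. Scale this $a_i$ so that it has coefficients in $k[[\eps]]$ and nonzero reduction $P$. By Step 1, the form $P$ of degree $q$ vanishes on $\Pi_{\sigma_0}\cap\cdots\cap\Pi_{\sigma_r}$ for all choices of $r+1$ pairwise disjoint cells.

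\medskip

{\sc Step 4:} {\em Descent.} We show by descending induction on $j$ that $P$ vanishes on $\Lambda=\Pi_{\sigma_1}\cap\cdots\cap\Pi_{\sigma_j}$ for any $j$ pairwise disjoint cells. The case $j=r+1$ is Step 3.

For $j\leq r$, the space $\Lambda$ has positive dimension. At least $d^r-j\kappa>q$ cells are disjoint from $\sigma_1,\ldots,\sigma_j$. Their hyperplanes are distinct and $\Lambda$ is general with respect to them, so they cut distinct hyperplanes on $\Lambda$. By induction $P$ vanishes on all of these, hence on $\Lambda$.

For $j=0$ we get $P=0$, a contradiction.
\end{proof}

On $\pp^1$, a nonzero row of $\psi_q$ is the same thing as a representative of the inverse. There $\tau=\iota$, so the largest value of $\tau$ is exactly $q_0$. In higher dimension the theorem leaves a bounded gap.

\begin{Question}
For $r\geq2$, what is the largest value of $\tau(\FF)$ among birational maps on $\pp^r$ given by forms of degree $d$? Is its difference from $d^r$ constant for large $d$?
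\end{Question}

\begin{thebibliography}{99}

\bibitem{BCW} H. Bass, E. Connell and D. Wright, The Jacobian conjecture: reduction of degree and formal expansion of the inverse, Bull. Amer. Math. Soc. {\bf 7} (1982), 287--330.

\bibitem{BHSS} C. J. Bott, S. H. Hassanzadeh, K. Schwede and D. Smolkin, RationalMaps, a package for Macaulay2, arXiv:1908.04337.

\bibitem{BCD} L. Bus\'e, Y. Cid-Ruiz and C. D'Andrea, Degree and birationality of multi-graded rational maps, arXiv:1805.05180.

\bibitem{BD} L. Bus\'e and C. D'Andrea, A matrix-based approach to properness and inversion problems for rational surfaces, arXiv:math/0410478.

\bibitem{CHS} M. Chardin, S. H. Hassanzadeh and A. Simis, Degree of rational maps versus syzygies, arXiv:2007.13017.

\bibitem{DHS} A. V. D\'oria, S. H. Hassanzadeh and A. Simis, A characteristic-free criterion of birationality, Adv. Math. {\bf 230} (2012), 390--413; arXiv:1101.0197. (Numbering follows the journal version.)

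\bibitem{Ha} R. Hartshorne, {\sc Algebraic Geometry}, Graduate Texts in Math. {\bf 52}, Springer, 1977.

\bibitem{HM} S. H. Hassanzadeh and M. Mostafazadehfard, Open loci of ideals with applications to birational maps, arXiv:2208.12333.

\bibitem{HS} S. H. Hassanzadeh and A. Simis, Bounds on degrees of birational maps with arithmetically Cohen--Macaulay graphs, arXiv:1504.07960.

\bibitem{HH} M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, Ann. of Math. {\bf 135} (1992), 53--89.

\bibitem{HKS} K. Hulek, S. Katz and F.-O. Schreyer, Cremona transformations and syzygies, Math. Z. {\bf 209} (1992), 419--443.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, {\sc Toroidal Embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.

\bibitem{La} R. Lazarsfeld, {\sc Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{RS} F. Russo and A. Simis, On birational maps and Jacobian matrices, Compositio Math. {\bf 126} (2001), 335--358.

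\bibitem{Sch} \'E. Schost, Computing parametric geometric resolutions, Appl. Algebra Engrg. Comm. Comput. {\bf 13} (2003), 349--393.

\bibitem{S} A. Simis, Cremona transformations and some related algebras, J. Algebra {\bf 280} (2004), 162--179.

\end{thebibliography}

\end{document}
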